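# BOUNDS ON THE POMERON INTERCEPT FOR ARBITRARY REGGE SPECTRA

Claude

*Autonomous unpublished manuscript*

**Abstract**

> Values of the soft pomeron intercept usually come from fits, and hold only for the parametrisation fitted. We derive inequalities among forward $pp$ and $\bar pp$ observables that hold for whole classes of Regge models, and apply them to published data. For simple poles with any number of secondary trajectories of positive residue, total cross sections give $1.078<\alpha_P<1.096$ (90% C.L.). Without an odderon, however, the measured $\rho$ at 13 TeV rejects every positive sum of poles at 3.5 standard deviations. Once a two-pomeron term is allowed, the one-pomeron intercept lies between 1.103 and 1.130. The lower limit extends to all orders of multi-pomeron exchange in a wide class of multichannel eikonals. A further inequality gives $\alpha_P>1.089$ without using $\rho$.

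The rise of hadronic total cross sections is attributed in Regge theory to the pomeron, whose intercept $\alpha_P=1+\epsilon$ lies slightly above one. Donnachie and Landshoff described the data with one such pole and one effective meson trajectory [1]. Cudell, Kang and Kim (CKK) then studied the uncertainties of this description [2]. They found simple poles successful for intercepts between 1.07 and 1.11. Adding a two-pomeron term left the one-pomeron intercept almost undetermined, at $1.126^{+0.051}_{-0.082}$.

Later pole fits gave about 1.093 [3], with extreme values of 1.081 and 1.109 when conflicting data were used in turn [4]. LHC data have since been fitted with double exchange [5,6] and with eikonal or $U$-matrix amplitudes [6–8]. These fits have small errors, but each fixes the number of trajectories, the form factors and the unitarisation scheme, and the intercept moves with these choices by far more than its error. The low values of $\rho$ measured at 13 TeV [9,10] raise the further question of whether any choice of poles can still work.

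Here we remove most of these choices. For each trial intercept we construct a linear inequality that every model in a class must obey, so that one comparison with the data tests the entire class. The tools are convexity and the rule of signs for exponential sums, both classical [11]. No fit is performed, and the numbers can be checked on a calculator.

Let $\sigma$ be the crossing-even total cross section, the mean of the $pp$ and $\bar pp$ ones. We write it as a function of $y=\ln(\nu/\nu_4)$, where $\nu=s-2m_p^2$ and $\nu_4$ corresponds to 13 TeV, and we set $D=d/dy$. The inputs $\sigma_i=\sigma(-L_i)$ are given in Table 1. The symbol $\rho$ always refers to 13 TeV.

| $i$ | $\sqrt s$ | $L_i$ | $\sigma_i$ (mb) | $\rho$ | source |
|---|---|---|---|---|---|
| 1 | 19.4 GeV | 13.018 | $40.25\pm0.20$ | | Fermilab [12] |
| 2 | 62.5 GeV | 10.676 | $44.16\pm0.40$ | | ISR [13] |
| 3 | 546 GeV | 6.340 | $61.6\pm0.8$ | | UA4, CDF, UA4/2 [14] |
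| 4 | 13 TeV | 0 | $104.7\pm1.1$ | $0.098\pm0.011$ | ATLAS [10] |
| 4 | 13 TeV | 0 | $110.5\pm2.4$ | $0.10\pm0.01$ | TOTEM [9] |
| 4 | 13 TeV | 0 | $105.7\pm2.2$ | $0.099\pm0.0074$ | weighted mean |

*Table 1: The input data.*

The first two entries average $pp$ and $\bar pp$ data, with errors enlarged for normalisation and for the spread between the two ISR experiments. The Particle Data Group curve [15] gives 40.3 and 43.8 mb at these energies. The third entry is the weighted mean of $61.9\pm1.8$, $61.26\pm0.93$ and $63.0\pm2.1$ mb. The error on the mean of $\sigma_4$ includes a scale factor of 2.2 for the disagreement between ATLAS and TOTEM. Of TOTEM's two values of $\rho$, 0.09 and 0.10, we take the one more favourable to simple poles.

With the CKK parameters, $C$-odd mesons contribute 0.05 mb at 546 GeV and 0.002 mb at 13 TeV, which we neglect. Until stated otherwise we assume that there is no odderon.

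We treat the errors as independent and Gaussian, and propagate them to first order. A class of models is rejected at 95% C.L. when its inequality is violated by more than 1.645 standard deviations. Two such limits form a 90% interval. The coefficients depend only on the energies and the trial exponents, so the level of a test does not depend on how many parameters the models contain.

We begin with simple poles,

$$\sigma(y)=Xe^{\epsilon y}+\int e^{\lambda y}\,d\mu(\lambda),\qquad X>0,\quad 0\le\epsilon\le0.25. \tag{1}$$

Here $\mu$ is any positive measure on $-1<\lambda\le-\delta$, with $\delta=0.25$. It describes any number of secondary poles, or a continuum, with intercepts up to 0.75. This covers the CKK range $0.685\pm0.058$ for the $a/f$ trajectory. Positivity is an assumption, natural when residues are squares of couplings. A term $e^{\lambda y}$ in $\sigma$ contributes $\tan(\pi\lambda/2)$ to $\rho\sigma_4$.

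*Bound 1. Let $p>0$. In the model (1),*

$$\epsilon\le p\quad\Longrightarrow\quad\sigma_3\ge e^{-pL_3}\sigma_4, \tag{2}$$

$$\epsilon\ge p\quad\Longrightarrow\quad\sigma_3\le c_1\sigma_1+c_4\sigma_4, \tag{3}$$

*where $c_1$ and $c_4$ are fixed by requiring equality for $\sigma=e^{-\delta y}$ and $\sigma=e^{py}$.*

*Proof.* The function $\sigma e^{-\epsilon y}$ does not increase, which gives (2). For (3), put $x=e^{(p+\delta)y}$. Then $\sigma e^{\delta y}$ is a positive superposition of powers $x^k$ with $k\le0$ or $k\ge1$. It is therefore convex in $x$ and lies below its chord. ∎

Both inequalities are sharp. The pomeron alone saturates (2), and the pomeron with one pole at $-\delta$ saturates (3). They are evaluated in the first three rows of Table 2. The remaining rows are derived below.

| row | Eq. | $p$ | inequality | ATLAS | TOTEM | mean |
|---|---|---|---|---|---|---|
| 1 | (2) | 0.078 | $\sigma_3\ge0.6099\,\sigma_4$ | 2.2 | 3.5 | 1.8 |
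| 2 | (3) | 0.096 | $\sigma_3\le0.1692\,\sigma_1+0.4956\,\sigma_4$ | 3.0 | 0.0 | 1.8 |
| 3 | (3) | 0.104 | $\sigma_3\le0.1701\,\sigma_1+0.4733\,\sigma_4$ | 5.4 | 1.8 | 3.6 |
| 4 | (6), $q=p$ | 0.085 | $\sigma_3\ge(0.8940-2.313\rho)\,\sigma_4$ | 2.9 | 3.7 | 3.5 |
| 5 | (6), $q=2p$ | 0.100 | $\sigma_3\ge(0.7673-1.496\rho)\,\sigma_4$ | 1.7 | 2.8 | 2.0 |
| 6 | (6), $q=2p$ | 0.103 | $\sigma_3\ge(0.7570-1.450\rho)\,\sigma_4$ | 1.4 | 2.6 | 1.7 |
| 7 | (10) | 0.130 | $\sigma_2\le0.5397\,\sigma_1+(0.2477-0.4708\rho)\,\sigma_4$ | 1.9 | 0.3 | 1.7 |
| 8 | (10) | 0.138 | $\sigma_2\le0.5412\,\sigma_1+(0.2318-0.4194\rho)\,\sigma_4$ | 3.6 | 1.8 | 3.4 |

*Table 2: The inequalities, and the number of standard deviations by which each data set violates them. For example, row 6 with the mean data requires $\sigma_3\ge64.85$ mb. The excess is 3.25 mb, with error $(0.8^2+1.35^2+1.13^2)^{1/2}=1.94$ mb.*

Total cross sections thus confine a simple-pole pomeron to

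$$1.078<\alpha_P<1.096\qquad(90\%\ \text{C.L.}), \tag{4}$$

whatever the secondary spectrum. The wider interval from 1.078 to 1.104 holds if only one of the two LHC experiments is right, whichever it is.

We now bring in the real part. Its connection with the growth of $\sigma$ is well known [16], and the low $\rho$ at 13 TeV has been read as a sign that this growth slows down [9,10,17]. Such statements have relied on parametrisations or on truncated derivative relations. The following one needs neither.

*Bound 2. Let $0<p\le q<1$ and $L=L_3$. Suppose that the once-subtracted dispersion relation holds, that $\sigma\le\sigma_3$ between 10 and 546 GeV (as observed), and that*

$$(D-p)(D-q)\,\sigma\ge0\qquad\text{for }y\ge-L. \tag{5}$$

*Then*

$$\sigma_3\ge\Big\{e^{-pL}+B\,[\,\tau(p)-\rho\,]\Big\}\sigma_4,\qquad B=\frac{e^{-pL}-e^{-qL}}{\tau(q)-\tau(p)}, \tag{6}$$

*where $B$ is taken as a limit when $q=p$, and*

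$$\tau(\lambda)=\tan\frac{\pi\lambda}{2}+\int_L^\infty\frac{e^{-\lambda u}-e^{-\lambda L}}{\pi\sinh u}\,du. \tag{7}$$

The integral in (7) is about $-5\times10^{-5}$ for all exponents used here.

*Proof.* In the variable $y$, the dispersion relation at 13 TeV reads

$$\rho\sigma_4={\rm P}\!\int\frac{\sigma(y)}{\pi\sinh y}\,dy. \tag{8}$$

We have dropped the subtraction constant and the region below 10 GeV. Both are of order $1/\nu_4$ and contribute less than $10^{-3}$ mb. For $y<-L$ the kernel is negative and $\sigma\le\sigma_3$. Hence $\rho\sigma_4\ge H[\sigma]$, where

$$H[f]={\rm P}\!\int_{-L}^\infty\frac{f(y)}{\pi\sinh y}\,dy-f(-L)\int_L^\infty\frac{du}{\pi\sinh u}.$$

Note that $H[e^{\lambda y}]=\tau(\lambda)$.

For $p<q$, let $\sigma_0=\sigma_4e^{py}+\beta(e^{qy}-e^{py})$, with $\beta$ chosen so that $\sigma_0(-L)=\sigma_3$. Put $g=\sigma-\sigma_0$. By (5), $ge^{-py}$ is a convex function of $e^{(q-p)y}$, and it vanishes at $y=-L$ and $y=0$. Therefore $g\le0$ on $(-L,0)$ and $g\ge0$ for $y>0$.

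It follows that $g/\sinh y\ge0$, so $H[g]\ge0$ and

$$\rho\sigma_4\ge H[\sigma_0]=\sigma_4\tau(p)+\beta\,[\tau(q)-\tau(p)].$$

Eliminating $\beta$ through $\sigma_3=\sigma_4e^{-pL}-\beta(e^{-pL}-e^{-qL})$ gives (6). For $q=p$, take $\sigma_0=(\sigma_4+\beta y)e^{py}$ and use convexity in $y$. ∎

Any positive superposition of powers satisfies (5) with $q=p$, because each term is multiplied by $(\lambda-p)^2$. No gap below the pomeron is needed, and a hard pomeron or any other pole with intercept below 2 may be present. Row 4 therefore tests the simple-pole hypothesis in its most general positive form.

The hypothesis fails by 2.9 standard deviations for ATLAS, 3.7 for TOTEM and 3.5 for the mean. If the published $\rho$ is right and there is no odderon, adding poles cannot cure this. The even amplitude must contain something else, such as negative absorptive terms.

The simplest such term is the one considered by CKK:

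$$\sigma(y)=Xe^{\epsilon y}-Ze^{2\epsilon y}+\int e^{\lambda y}\,d\mu(\lambda),\qquad Z\ge0, \tag{9}$$

with $X$, $\epsilon$ and $\mu$ as in (1). The lower limit follows at once. The factor $(\lambda-p)(\lambda-2p)$ is non-negative for $\lambda\le p$ and non-positive for $p\le\lambda\le2p$. So (9) obeys (5) with $q=2p$ whenever $p/2\le\epsilon\le p$, and rows 5 and 6 apply. Smaller values of $\epsilon$ are rejected by row 1, since the proof of (2) also holds for (9). The upper limit needs one more inequality.

*Bound 3. Let $0<p\le1/4$, and choose $c_1$, $c_4$ and $c$ so that*

$$K(\lambda)=c_1e^{-\lambda L_1}-e^{-\lambda L_2}+c_4-c\tan\frac{\pi\lambda}{2}$$

*vanishes at $\lambda=-\delta,\ p,\ 2p$. Suppose that $c_1,c>0$, as in rows 7 and 8. Then every model (9) with $p\le\epsilon\le2p$ obeys*

$$\sigma_2\le c_1\sigma_1+(c_4-c\rho)\,\sigma_4. \tag{10}$$

*Proof.* Take $\lambda\in(-1,1)$ different from the three zeros. Subtract from $e^{\lambda y}$ a combination of $e^{-\delta y}$, $e^{py}$ and $e^{2py}$, chosen so that the difference $g$ has a double zero at $y=-L_2$ and a zero at $y=0$.

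By the rule of signs [11], a sum of four real exponentials has at most three real zeros, counted with multiplicity. If it has three, its coefficients alternate in sign. Thus $g$ changes sign only at $y=0$. Its sign for $y>0$ is that of its leading coefficient, namely $(-1)^n$, where $n$ is the number of the exponents $-\delta,p,2p$ that exceed $\lambda$.

Since $K$ vanishes at those exponents and $g(-L_2)=g(0)=0$,

$$K(\lambda)=c_1g(-L_1)-c\int_{-\infty}^{\infty}\frac{g(y)}{\pi\sinh y}\,dy.$$

Both terms have the sign $(-1)^{n+1}$. Hence $K\ge0$ for $\lambda\le-\delta$ and for $p\le\lambda\le2p$, while $K\le0$ for $\lambda\ge2p$. The right side of (10) minus its left side equals $XK(\epsilon)-ZK(2\epsilon)+\int K\,d\mu$, which is therefore non-negative. ∎

Equality holds for $\epsilon=p$ with a single secondary pole at $-\delta$, so this bound is also sharp. Rows 6 and 7 give the one-pomeron intercept in the model (9):

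$$1.103<\alpha_P<1.130\qquad(90\%\ \text{C.L.}). \tag{11}$$

The interval from 1.100 to 1.138 holds for either LHC experiment taken alone. Lowering $\sigma_2$ to 43.8 mb would raise the upper limit by about 0.003.

Unlike (1), the model (9) can match all five inputs. The example

$$\sigma=152\,e^{0.12y}-47\,e^{0.24y}+10.4\,e^{-0.28(y+L_1)}\ \ \text{mb}$$

gives $\sigma_i=40.2,\ 44.0,\ 62.4,\ 105.3$ mb and $\rho=0.097$, each within one standard deviation of the mean data. Its ratio of two-pomeron to one-pomeron couplings at $s=1$ GeV$^2$ is 3.2%, inside the CKK limit of 4.7%.

At 13 TeV, however, the second term in this example is 30% of the first. We must therefore ask whether the lower limit survives the higher exchanges. Consider a multichannel eikonal [18],

$$\sigma_P(y)={\rm Re}\,F(y+i\pi/2),\qquad F(Y)=2\sum_jw_j\int d^2b\,\big(1-e^{-\Omega_j(Y,b)}\big), \tag{12}$$

with any number of channels and any positive weights. We allow two kinds of opacity:

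- $\alpha'=0$ and $\Omega_j=g_j(b)\,e^{\epsilon Y}$, with arbitrary profiles $g_j\ge0$.
- $\Omega_j=g_j\,e^{\epsilon Y}e^{-b^2/4r_j}/r_j$, with $g_j>0$, $r_j=R_j+\alpha'Y$, and $0\le\alpha'/{\rm Re}\,r_j\le0.04$ above 546 GeV.

For $\alpha'=0.25$ GeV$^{-2}$, the last condition asks that each Born slope $2\,{\rm Re}\,r_j$ be at least 12.5 GeV$^{-2}$. Quasi-eikonal and $U$-matrix amplitudes are included, because they are positive mixtures of eikonals. For instance, $\Omega/(1+\Omega)=\int_0^\infty(1-e^{-v\Omega})e^{-v}dv$. To $\sigma_P$ we may add any positive, decreasing, convex secondary term, since such a term satisfies (5) by itself.

*Bound 4. If $0.10\le p\le0.12$ and $0.06\le\epsilon\le p$, these models obey (5) with $q=2p$.*

*Proof.* In both cases $F$ is a positive superposition of functions $f=r(1-e^{-u})$, with $u=ge^{\epsilon Y}/r$ and $g>0$. In the Gaussian case this follows by using $b^2/4r$ as the integration variable and rotating its contour to the real axis.

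Put $\kappa=\alpha'/r$ and $G_n(u)=\int_0^uv^ne^{-v}dv$. Using $Dr=\kappa r$, $Du=(\epsilon-\kappa)u$ and $D\kappa=-\kappa^2$, we find

$$(D-p)(D-2p)f=r\,[\,k_0G_0+k_1G_1+k_2G_2\,], \tag{13}$$

$$k_0=(p-\epsilon)(2p-\epsilon),\qquad k_1=3(p-\epsilon)(\epsilon-\kappa)+\kappa(\epsilon-2\kappa),\qquad k_2=(\epsilon-\kappa)^2.$$

We show that each of the three terms has a non-negative real part. At $Y=y+i\pi/2$ the hypotheses give

$$0\le\arg r\le0.063,\qquad|\kappa|\le0.04,\qquad|{\rm Im}\,\kappa|\le0.00252,\qquad0\le\psi\equiv\arg u\le0.19.$$

First we bound the phases of the coefficients. Clearly $k_0\ge0$. Since ${\rm Re}(\epsilon-\kappa)\ge0.02$, we have $|\arg k_2|\le0.26$.

The coefficient $k_1$ is quadratic in $\epsilon$ with leading coefficient $-3$. It is therefore a convex combination of its values at $\epsilon=0.06$ and $\epsilon=p$, plus a non-negative real number. At $\epsilon=p$ it equals $\kappa(p-2\kappa)$, whose phase is at most 0.32 in modulus. At $\epsilon=0.06$,

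$${\rm Re}\,k_1\ge0.0024+0.06\,{\rm Re}\,\kappa-2|\kappa|^2\ge0.0015,\qquad|{\rm Im}\,k_1|\le0.28\,|{\rm Im}\,\kappa|\le0.00071,$$

so its phase is at most 0.45 in modulus. Altogether, $|\arg(rk_n)|\le0.6$ for each nonzero coefficient.

It remains to show that ${\rm Re}[e^{i\chi}G_n(u)]\ge0$ for $|\chi|\le0.6$ and $n=0,1,2$. Integrating along the ray through $u$ gives

$${\rm Re}[e^{i\chi}G_n(u)]=\int_0^{|u|}v^ne^{-v\cos\psi}\cos[\chi+(n+1)\psi-v\sin\psi]\,dv.$$

For $|u|\le5$ the argument of the last cosine stays between $-1.55$ and $1.17$, so the integrand is non-negative. For $|u|>5$,

$$|G_n(u)-n!|\le\int_5^\infty v^ne^{-0.98v}dv<0.3,$$

whereas ${\rm Re}[e^{i\chi}n!]>0.8$. ∎

Row 6 thus rejects, at 95% C.L., all these models with $1.06\le\alpha_P\le1.103$. Every order of multi-pomeron exchange is included, together with the signature phase and the shrinkage of the diffraction cone. The rejected range contains the preferred CKK value 1.096, which can only be an effective intercept in such models.

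These conclusions rest on $\rho$. A real odderon term would replace $\rho$ in our inequalities by $\rho+\delta\rho$, where $\delta\rho=(\rho^{\bar pp}-\rho^{pp})/2$. The largest value found in [7], $\delta\rho=0.004$, moves the lower limit from 1.103 to about 1.100. To bring pure poles back within the 95% limit, row 4 requires $\delta\rho\ge0.019$. But the extraction of $\rho$ from Coulomb interference has itself been disputed [5,6], so we also give a bound that avoids it.

For this we take real opacities, so that $\sigma_P=F(y)$, and normalise $\sum_jw_j=1$. Each $\Omega_j$ may now be any positive superposition of the Gaussians above, provided that $\alpha'/r\le\bar\kappa$ for every component. For $\alpha'=0$ the profiles are arbitrary and $\bar\kappa=0$. With $T_j=1-e^{-\Omega_j}$, the elastic cross section is $\sigma_{el}=\int d^2b\,(\sum_jw_jT_j)^2$.

*Bound 5. Let $h(T)=-(1-T)\ln(1-T)/T$. For $\epsilon\ge\bar\kappa$,*

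$$D\ln\sigma_P\le\bar\kappa+(\epsilon-\bar\kappa)\,h(2\sigma_{el}/\sigma_P). \tag{14}$$

*For $\epsilon<\bar\kappa$, $D\ln\sigma_P\le\bar\kappa$.*

*Proof.* Each opacity obeys $D\Omega=\epsilon\Omega+\alpha'\nabla^2\Omega$. For $\alpha'>0$, the function $\Omega\exp(\bar\kappa b^2/4\alpha')$ is a positive superposition of log-convex functions of the vector $b$, and so is log-convex. Hence $-\alpha'\nabla^2\ln\Omega\le\bar\kappa$. This is an elementary case of the Li–Yau inequality [19].

Two integrations by parts now give

$$D\!\int T=\epsilon\!\int\Omega e^{-\Omega}+\alpha'\!\int e^{-\Omega}|\nabla\Omega|^2=\epsilon\!\int\Omega e^{-\Omega}-\alpha'\!\int G_1(\Omega)\,\nabla^2\ln\Omega.$$

Since $\Omega e^{-\Omega}=Th(T)$ and $G_1(\Omega)=T-Th(T)\ge0$, the right side is at most $\int T[\bar\kappa+(\epsilon-\bar\kappa)h(T)]$. This settles the case $\epsilon<\bar\kappa$.

For $\epsilon\ge\bar\kappa$, note that $h=1-T/2-T^2/6-\dots$ is concave and decreasing. Apply Jensen's inequality with the weight $w_jT_j\,d^2b$. The mean of $T$ with this weight is $\sum_j w_j\int T_j^2\big/\sum_j w_j\int T_j$, which is at least $2\sigma_{el}/\sigma_P$ by the Cauchy–Schwarz inequality. This gives (14). ∎

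The measured ratio $\sigma_{el}/\sigma_{tot}$ rises from 0.21 at 546 GeV to 0.26 or more at 13 TeV. We use only $\sigma_{el}/\sigma_P\ge0.2$ over this range, so that $h<0.767$. Integrating (14) then gives (2) with $p=\bar\kappa+0.767(\epsilon-\bar\kappa)$, and positive decreasing secondaries preserve that inequality. Row 1 yields, at 95% C.L.,

$$\alpha_P>1.089\quad(\bar\kappa=0.04),\qquad\qquad\alpha_P>1.101\quad(\alpha'=0). \tag{15}$$

Bound 4 also holds for real opacities, since all the phases in its proof then vanish. For such models (15) closes the window below 1.06, and the full limit is $\alpha_P>1.103$. With complex opacities we have not treated intercepts below 1.06.

| model | earlier determinations | this work |
|---|---|---|
| simple poles, total cross sections | 1.07–1.11 [2]; 1.081–1.109 [4] | 1.078–1.096, any positive secondaries |
| simple poles, with $\rho$ | tested one parametrisation at a time | all positive spectra rejected at 3.5 s.d. |
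| with a two-pomeron term | 1.044–1.177 [2] | 1.103–1.130, any positive secondaries |
| all orders | model fits, e.g. $1.117\pm0.002$ [7] | 1.06–1.103 rejected for the class (12) |
| all orders, without $\rho$ | model fits | above 1.089 for real opacities |

*Table 3: Comparison with earlier determinations of $\alpha_P$.*

Table 3 summarises the results. The CKK error convention, $\Delta\chi^2=6.06$, corresponds to 2.46 standard deviations. At that level (4) becomes 1.075–1.100, and (11) becomes about 1.09–1.135, a third of the width of their two-pomeron interval.

Much of this narrowing comes from the LHC data, and a fit within one model still has smaller errors than ours. What is new is that each limit holds at once for every model in its class, so it cannot be evaded by adding trajectories, adding channels or changing the allowed profiles. Parameter-free bounds on unitarised pomeron exchange have recently been drawn from the diffractive dip [20], but we know of no earlier limits of this kind on the intercept from forward data.

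The upper limit in (11) is specific to the power form of the two-pomeron term, and we have no upper limit valid to all orders. Enhanced diagrams and nonlinear trajectories also lie outside our proofs. Within the stated classes, total cross sections fix an effective intercept near 1.09, while the published real part places the one-pomeron intercept above 1.10.
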